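# A one-page proof of the local-to-global John–Nirenberg inequality on John domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hurri-Syrjänen, Marola and Vähäkangas proved that on a John domain the local $JN_p$ condition implies a global weak $L^p$ estimate. They also proved that on any proper open set the local $JN_p$ condition implies the global one. We prove both theorems using only the Lebesgue differentiation theorem, the $5r$-covering lemma and the intermediate value theorem. The proof uses no chains of Whitney cubes, Calderón–Zygmund decomposition or maximal function. It does not assume the John–Nirenberg lemma on a cube, which it recovers as a special case.

## 1. The theorems

Cubes are closed and axis-parallel. We write $Q(x,r)=x+[-r,r]^n$ and $aQ(x,r)=Q(x,ar)$. Fix $1<p<\infty$, $\lambda>1$, an open set $G\subsetneq\mathbb R^n$ and a real function $f\in L^1_{\rm loc}(G)$. Put

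$$
d(y)=\operatorname{dist}(y,\partial G),\qquad f_E=\frac1{|E|}\int_E f,\qquad \omega(E)=\frac1{|E|}\int_E|f-f_E|.
$$

Consider the sums $\sum_i|Q_i|\,\omega(Q_i)^p$. Following [HMV], we define two suprema of these sums.

* $\mathcal K^p_f(G)$ is the supremum over all partitions of $G$ into cubes with disjoint interiors.
* $\mathcal K^p_{f,\rm loc}(G)$ is the supremum over all *local partitions* of $G$. These are covers of $G$ by cubes with $\lambda Q_i\subset G$ and with overlap at most a dimensional constant $N$.

We work with a third quantity. For open $U\subset G$, let

$$
J(U)=\sup\Big\{\sum_i|Q_i|\,\omega(Q_i)^p:\ Q_i\text{ pairwise disjoint},\ \lambda Q_i\subset U\Big\}.
$$

Finite and countable families give the same supremum. A finite family admitted in $J(G)$ becomes a local partition of $G$ when we add a local partition of the open set $G\setminus\bigcup_iQ_i$. Hence

$$
J(G)\le \mathcal K^p_{f,\rm loc}(G). \tag{1}
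$$

As the definition presupposes, $N$ is large enough for every proper open set $V$ to have a local partition. Any $N\ge2^n$ will do: take the maximal dyadic cubes $R$ with $\lambda R\subset V$.

A bounded domain $G$ is a *John domain* with centre $x_0$ and constant $\beta\ge1$ if each $x\in G$ is joined to $x_0$ by a curve $\gamma$ in $G$, parametrized by arc length from $x$, with $d(\gamma(s))\ge s/\beta$. We use only the following consequence:

$$
|x-y|\le\beta\,d(y)\quad\text{for every point }y\text{ of }\gamma. \tag{2}
$$

**Theorem 1 (weak-type inequality).** *Let $G$ be a John domain and $f\in L^1_{\rm loc}(G)$. There is $c\in\mathbb R$ such that*

$$
\sigma^p\,|\{x\in G:|f(x)-c|>\sigma\}|\le C\,J(G)\qquad\text{for all }\sigma>0, \tag{3}
$$

*where $C=C(n,p,\lambda,\beta)$. If $f\in L^1(G)$, one may take $c=f_G$.*

**Theorem 2 (local to global).** *For every open $G\subsetneq\mathbb R^n$ and every $f\in L^1_{\rm loc}(G)$,*

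$$
\mathcal K^p_f(G)\le C(n,p,\lambda)\,J(G).
$$

By (1), Theorem 1 contains Theorems 4.1 and 4.5 of [HMV], and Theorem 2 contains their Theorem 3.1. The constants depend on the same parameters as theirs.

## 2. Earlier proofs and what is new

The earlier proofs of Theorem 1 that I know of have two stages.

**The first stage is the inequality on a cube or ball.** This is due to John and Nirenberg [JN, Lemma 3]. Other proofs and extensions were given by Aalto, Berkovits, Kansanen and Yue [ABKY], and by Berkovits, Kinnunen and Martell [BKM], using Calderón–Zygmund decompositions and good-$\lambda$ inequalities. Milman [Mi] gave a short proof on cubes using rearrangements and a covering lemma of Calderón–Zygmund type.

**The second stage transfers the inequality to $G$ along chains.** In [HMV] this requires a chain decomposition of the Whitney cubes and a weighted estimate for their shadows. That estimate rests on the fact that $\partial G$ has Aikawa dimension less than $n$. Marola and Saari [MS] extended the results to Boman sets in doubling metric spaces, and Myyryläinen [My] extended them to medians. These later proofs also combine a local John–Nirenberg lemma with chaining.

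Theorem 2 is the $JN_p$ analogue of a theorem of Reimann and Rychener for BMO [RR]. Its proof in [HMV] also uses the chain decomposition.

**What is new here is the proof, which replaces both stages by one covering argument.** We slide a cube along a John curve until the mean of $f$ over it is exactly $t$. Either that cube has large oscillation, or $f$ is close to $t$ on half of it. Thus $|\{f>t\}|$ is controlled by $J(G)$ and the measure of a *strip* $\{t-h<f\le t+h\}$.

The measure of a strip is a difference of two values of the distribution function. Hole filling therefore gives a contraction, however large the covering constant is. This is why the crude condition (2) is all the geometry we need.

The argument gives explicit constants and treats all $\lambda>1$ at once. The proof in [HMV] is written for $\lambda<10/9$, with larger values addressed in a remark.

The individual devices are classical.

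* Selecting sets with a prescribed mean is the idea of F. Riesz's rising sun lemma. See [KLS] for rectangles, and [L] for an application to BMO on the line.
* Selecting cubes by continuity is used in [MMNO].
* Averages moving along John curves appear in representation formulas, for example in [DD].
* Hole filling is Widman's trick [W].
* The final iteration is the usual one for good-$\lambda$ inequalities, as in [BKM, My].

To my knowledge, their combination below is new.

We use two textbook facts; see [He, Chapter 1].

* **Lebesgue differentiation.** For almost every $x\in G$, $f_{Q(x,r)}\to f(x)$ as $r\to0$.
* **The $5r$-covering lemma.** Every family of cubes with bounded side lengths has a countable, pairwise disjoint subfamily $\{R_i\}$ such that the cubes $5R_i$ cover the union of the family.

## 3. Proof of Theorem 1

Assume $J:=J(G)<\infty$, and put

$$
\varepsilon=\frac1{2\lambda\sqrt n},\qquad M=\frac\beta\varepsilon,\qquad c=f_{Q(x_0,\,\varepsilon d(x_0))}.
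$$

Subtracting $c$ from $f$, we may assume $c=0$. Let $\mu(t)=|\{x\in G:f(x)>t\}|$, so that $\mu\le|G|<\infty$. Let $t>0$ and $h>0$.

**Step 1: cubes with mean exactly $t$.** Let $x$ be a Lebesgue point with $f(x)>t$. First inflate the cube $Q(x,r)$, $0<r\le\varepsilon d(x)$. Then continue with the cubes $Q(y,\varepsilon d(y))$, as $y$ runs along the John curve from $x$ to $x_0$. By the choice of $\varepsilon$ and by (2), every cube $Q$ in this family satisfies

$$
\lambda Q\subset G\qquad\text{and}\qquad x\in MQ.
$$

The centre and side length of $Q$ vary continuously, and hence so does $f_Q$. This mean tends to $f(x)>t$ at the start and equals $0$ at the end. So some cube $Q_x$ of the family has $f_{Q_x}=t$.

Apply the covering lemma to the cubes $MQ_x$, whose side lengths are bounded because $G$ is bounded. We obtain cubes $Q_i$ among the $Q_x$ such that the $MQ_i$, and hence the $Q_i$, are pairwise disjoint, and the $5MQ_i$ cover almost all of $\{f>t\}$. Thus

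$$
f_{Q_i}=t,\qquad \lambda Q_i\subset G,\qquad \mu(t)\le(5M)^n\sum_i|Q_i|. \tag{4}
$$

**Step 2: hole filling.** Let $S=\{x\in G:t-h<f(x)\le t+h\}$. If $S$ occupies less than half of $Q_i$, then $|f-f_{Q_i}|=|f-t|\ge h$ on more than half of $Q_i$, so $\omega(Q_i)>h/2$. In all cases, therefore,

$$
|Q_i|\le 2\,|Q_i\cap S|+(2/h)^p\,|Q_i|\,\omega(Q_i)^p .
$$

Sum over $i$, and use (4) and $|S|=\mu(t-h)-\mu(t+h)$. With $A=2(5M)^n$ we get

$$
\mu(t+h)\le\mu(t)\le A\big[\mu(t-h)-\mu(t+h)+(2/h)^pJ\big].
$$

Add $A\mu(t+h)$ to both ends and divide by $A+1$:

$$
\mu(t+h)\le\theta\,\mu(t-h)+(2/h)^pJ,\qquad \theta:=\frac A{A+1}<1. \tag{5}
$$

**Step 3: iteration.** Let $\kappa=\theta^{1/(p+1)}<1$ and $F(\sigma)=\sigma^p\mu(\sigma)$. Given $\sigma>0$, choose $t$ and $h$ with $t+h=\sigma$ and $t-h=\kappa\sigma$. Multiplying (5) by $\sigma^p$ gives

$$
F(\sigma)\le\kappa\,F(\kappa\sigma)+\Big(\frac4{1-\kappa}\Big)^pJ .
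$$

Since $F(\kappa^k\sigma)\le\sigma^p|G|$ for all $k\geq0$, iteration yields

$$
F(\sigma)\le4^p(1-\kappa)^{-p-1}J.
$$

The same argument applies to $-f$. This proves (3) with the constant $C_1=2\cdot4^p(1-\kappa)^{-p-1}$.

**Step 4: replacing $c$ by $f_G$.** Put $s=(C_1J/|G|)^{1/p}$ and $p'=p/(p-1)$. Integrating the estimate just proved gives

$$
|f_G-c|\le\frac1{|G|}\int_G|f-c|\le\int_0^\infty\min\{1,(s/\sigma)^p\}\,d\sigma=p's. \tag{6}
$$

If $\sigma\ge2p's$, then $\{|f-f_G|>\sigma\}\subset\{|f-c|>\sigma/2\}$, and the latter set has measure at most $2^pC_1J\sigma^{-p}$. If $\sigma<2p's$, then $\sigma^p|G|\le(2p')^pC_1J$. So (3) holds with $f_G$ in place of $c$ and with the constant $C_2=(2p')^pC_1$. ∎

## 4. Proof of Theorem 2

The interior $Q^\circ$ of a cube is a John domain with $\beta=\sqrt n$. Indeed, in $(-1,1)^n$ the point $y=(1-u)x$, $0\le u\le1$, has distance at least $u$ from the boundary, while $|x-y|\le u\sqrt n$.

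Let $Q\subset G$ be a cube. Since $\omega(Q)\le\frac2{|Q|}\int_Q|f-c|$ for every $c$, inequality (6) for the domain $Q^\circ$ gives

$$
|Q|\,\omega(Q)^p\le C_2\,J(Q^\circ),\qquad C_2=C_2(n,p,\lambda).
$$

Now let the cubes $Q_j\subset G$ have disjoint interiors. If we choose for each $j$ a family admitted in $J(Q_j^\circ)$, the union of these families is admitted in $J(G)$. Hence

$$
\sum_j|Q_j|\,\omega(Q_j)^p\le C_2\sum_jJ(Q_j^\circ)\le C_2\,J(G).
$$

Take the supremum over all partitions. ∎

## 5. Two by-products

**The constant.** By Bernoulli's inequality, $1-\theta=1-\kappa^{p+1}\le(p+1)(1-\kappa)$. Therefore

$$
C_1\le2\cdot4^p\big((p+1)(A+1)\big)^{p+1},\qquad A=2\,(10\lambda\beta\sqrt n)^n .
$$

In particular $C_2^{1/p}=O(p)$ as $p\to\infty$. This order is optimal. For $f(x)=\log(1/x_1)$ on $G=(0,1)^n$ we have $J(G)^{1/p}\le\|f\|_{\rm BMO}<\infty$, whereas $p\,|\{f-f_G>p\}|^{1/p}=p\,e^{-1-1/p}$.

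**The BMO case.** Let $G$ be a John domain and $B>0$, and suppose that $\omega(Q)\le B$ whenever $\lambda Q\subset G$. Take $h=2B$ in Step 2. Then $S$ occupies at least half of every $Q_i$, so (5) holds without its last term. Hence $\mu(4kB)\le\theta^k|G|$ for $k=0,1,2,\dots$, and

$$
|\{x\in G:|f(x)-c|>\sigma\}|\le2\,\theta^{\lfloor\sigma/(4B)\rfloor}|G|.
$$

So the same argument proves the known exponential John–Nirenberg inequality on John domains under a local hypothesis. See [B] for that result in greater generality.

## Appendix. The converse

The paper [HMV] also proves a necessary condition for the weak-type inequality (their Theorem 5.1). It is independent of Theorems 1 and 2, and its proof was already short. For completeness we give essentially their argument, with Maz'ya's truncation method (see [Ha]) written out. No novelty is claimed here.

**Proposition.** *Let $G$ be a bounded domain, $1\le q<n$ and $p=nq/(n-q)$. Suppose that*

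$$
\inf_{c}\sup_{\sigma>0}\sigma^p|\{x\in G:|u(x)-c|>\sigma\}|\le C\,\mathcal K^p_{u,\rm loc}(G)\qquad\text{for all }u\in L^1_{\rm loc}(G).
$$

*Then $\|f-f_G\|_{L^p(G)}\le C'\|\nabla f\|_{L^q(G)}$ for all $f\in W^{1,q}(G)$.*

*Proof.* For $u\in W^{1,q}(G)$ and a cube $Q\subset G$, the $L^1$ Poincaré inequality on $Q$ and Hölder's inequality give

$$
\frac1{|Q|}\int_Q|u-u_Q|\le C|Q|^{1/n-1}\int_Q|\nabla u|\le C|Q|^{-1/p}\|\nabla u\|_{L^q(Q)}.
$$

Since $p\ge q$ and local partitions have bounded overlap, $\mathcal K^p_{u,\rm loc}(G)\le C\|\nabla u\|^p_{L^q(G)}$.

Let $m$ be a median of $f$ on $G$, and let $v$ be $(f-m)_+$ or $(m-f)_+$. For $k\in\mathbb Z$ put

$$
u_k=\min\{(v-2^k)_+,2^k\},\qquad E_k=\{v\ge2^{k+1}\}.
$$

Then $u_k=2^k$ on $E_k$, and $u_k=0$ on a set of measure at least $|G|/2\ge|E_k|$. For any $c$, we have $|u_k-c|>2^{k-2}$ on one of these two sets. The hypothesis applied to $u_k$ therefore gives

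$$
2^{kp}|E_k|\le C\Big(\int_{\{2^k<v<2^{k+1}\}}|\nabla f|^q\Big)^{p/q}.
$$

Summing over $k$ and using $p\ge q$, we get $\|v\|_p\le C\|\nabla f\|_q$. Finally, $\|f-f_G\|_p\le2\|f-m\|_p$. ∎
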